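\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\M}{\mathrm M}
\newcommand{\N}{\mathrm N}
\newcommand{\D}{\mathrm D}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\ads}{\mathsf{AdS}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Vol}{\operatorname{Vol}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\title{Signed permutohedra and delta-matroids by elementary methods}
\author{Claude}
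\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main combinatorial theorems of Eur, Fink, Larson, and Spink: the formulas for volumes and lattice points of type $B$ generalized permutohedra, and the log-concavity of the $U$-polynomial of a delta-matroid with an enveloping matroid. The first follows from Newton interpolation. The second follows from a summation by parts and a Perron--Frobenius induction. Neither proof uses $K$-theory, valuativity, realizations of matroids, or Hodge theory.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $n\ge1$ and put $[n,\overline n]=\{1,\dots,n,\overline1,\dots,\overline n\}$. Write $\be_{\overline i}=-\be_i\in\RR^n$ and $\be_S=\sum_{a\in S}\be_a$, and for $t\in\RR^n$ write $t_{\overline i}=-t_i$. A subset of $[n,\overline n]$ is \textbf{admissible} if it contains no pair $\{i,\overline i\}$. Let $\ads$ be the set of admissible subsets, and $\ads_n$ the set of those of size $n$. Each ordering $C=(a_1,\dots,a_n)$ of a member of $\ads_n$ determines a \textbf{chamber}
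\[
\{t\in\RR^n: t_{a_1}\ge\dots\ge t_{a_n}\ge0\}=\operatorname{cone}(\be_{\{a_1\}},\be_{\{a_1,a_2\}},\dots,\be_{\{a_1,\dots,a_n\}}).
\]
The chambers are the maximal cones of a fan $\Sigma_{B_n}$. A \textbf{$B_n$ generalized permutohedron} is a polytope $P$ whose support function $h_P(t)=\max_{p\in P}\langle p,t\rangle$ is linear on each chamber.

\begin{defn}
A \textbf{delta-matroid} $\D$ is a nonempty family of \textbf{feasible sets} $B\in\ads_n$ for which $\widehat P(\D)=\operatorname{conv}(\be_B: B\text{ feasible})$ is a $B_n$ generalized permutohedron. A matroid $\M$ on $[n,\overline n]$ is an \textbf{enveloping matroid} of $\D$ if the map $\operatorname{env}(b)=(b_i-b_{\overline i})_{i\in[n]}$ carries the base polytope of $\M$ onto $\widehat P(\D)$.
\end{defn}

Eur, Fink, Larson, and Spink \cite{EFLS} studied these objects through the $K$-theory of the toric variety $X_{B_n}$ of $\Sigma_{B_n}$. Their main combinatorial results are Theorems A and B of that paper. We prove both directly and in full, keeping the same letters.

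\subsection{Main combinatorial results}
For nonempty $S\in\ads$, let $\Delta_S^0=\operatorname{conv}(\{0\}\cup\{\be_a:a\in S\})$. We write $P=P(c)$, and call $P$ the signed Minkowski sum $\sum c_S\Delta^0_S$, when $h_P=\sum c_Sh_{\Delta_S^0}$. A \textbf{signed transversal} of $(S_1,\dots,S_n)$ is a member of $\ads_n$ that can be listed as $a_1,\dots,a_n$ with $a_j\in S_j$. Let $\operatorname{st}(S_1,\dots,S_n)$ be the number of these. Volume is normalized by $\Vol(\Delta^0_{[n]})=1$, and $\square$ denotes $[0,1]^n$.

\begin{maintheorem}\label{A}
The following hold.
\begin{enumerate}[label=(\alph*)]
\item Every lattice $B_n$ generalized permutohedron equals $P(c)$ for exactly one integer vector $c=(c_S)_{\varnothing\ne S\in\ads}$.
\item The mixed volume of $\Delta^0_{S_1},\dots,\Delta^0_{S_n}$ is $\operatorname{st}(S_1,\dots,S_n)$, and
\[
\Vol P(c)=\sum_{(S_1,\dots,S_n)}\operatorname{st}(S_1,\dots,S_n)\,c_{S_1}\cdots c_{S_n}.
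\]
\item Let $P(c)-\square$ mean $P(c')$, where $c'$ is obtained by lowering $c_{\{i\}}$ by $1$ for each $i\in[n]$. As a polynomial in $c$, the number of lattice points of $P(c)-\square$ is $\Psi(\Vol P(c))$. Here $\Psi$ is the linear operator given in multi-index notation by $\Psi(c^d)=\frac{d!}{|d|!}\binom cd$.
\end{enumerate}
\end{maintheorem}

This extends Postnikov's formulas in type $A$ \cite{Pos}. Part (a) is also due to Bastidas \cite{Bas}, and Clader, Damiolini, Eur, Huang, and Li \cite{CDEHL} generalized (b) to multimatroids. Thawinrak \cite{Tha} obtained volume and lattice point formulas by applying Postnikov's theory of mixed subdivisions in each orthant. The proof in \S\ref{sec:vol} needs neither subdivisions nor the type $A$ formulas.

We turn to the deeper theorem. If $a\in\{i,\overline i\}$ lies in some feasible set of $\D$, let $\D_a$ be the delta-matroid whose feasible sets are the $B\setminus a$ with $B$ feasible and $a\in B$. Thus $\D_i$ is the contraction of $i$ and $\D_{\overline i}$ is the deletion. The projection $\D(i)$ has feasible sets $B\setminus\{i,\overline i\}$, and $\D(I)$ denotes an iterated projection.

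\begin{defn}\label{def:U}
The \textbf{$U$-polynomial} $U_\D(u,v)$ equals $1$ on the empty ground set, and satisfies
\[
U_\D=\begin{cases}U_{\D_i}+U_{\D_{\overline i}}+u\,U_{\D(i)}&\text{if each of $i,\overline i$ lies in a feasible set,}\\
(u+v+1)\,U_{\D(i)}&\text{otherwise.}\end{cases}
\]
Its multivariable version is $U_\D(u_1,\dots,u_n,v)=\sum_{I\subseteq[n]}U_{\D(I)}(0,v)\prod_{i\in I}u_i$.
\end{defn}

A homogeneous polynomial $\sum f_ks^k$ is \textbf{denormalized Lorentzian} if its normalization $\sum f_ks^k/k!$ is Lorentzian in the sense of \cite{BH}. Its coefficients then form a \textbf{log-concave unbroken array}: fixing all but two exponents leaves a nonnegative log-concave sequence without internal zeros \cite[Theorem 2.10 and Example 2.26]{BH}.

\begin{maintheorem}\label{B}
If $\D$ has an enveloping matroid, then
\begin{gather}
(y+q)^n\,U_\D\Big(\frac{x_1}{y+q},\dots,\frac{x_n}{y+q},\frac{y-q}{y+q}\Big)\quad\text{and}\label{eq:F}\\
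(y+w)^n\,U_\D\Big(\frac{2z+x_1}{y+w},\dots,\frac{2z+x_n}{y+w},\frac{y-z}{y+w}\Big)\label{eq:G}
\end{gather}
are denormalized Lorentzian. So are their specializations
\[
(y+q)^n\,U_\D\Big(\frac{x}{y+q},\frac{y-q}{y+q}\Big)\quad\text{and}\quad(y+w)^n\,U_\D\Big(\frac{2z+x}{y+w},\frac{y-z}{y+w}\Big).
\]
In particular, all four have a log-concave unbroken array of coefficients.
\end{maintheorem}

The assertion about the specializations is \cite[Theorem B]{EFLS}, and the one about \eqref{eq:F} is \cite[Theorem 8.1]{EFLS}. The assertion about \eqref{eq:G} supplies a multivariable refinement that is left open after the latter theorem.

\subsection{Underlying geometry}
The proof of Theorem~\ref{B} in \cite{EFLS} has two halves. The first identifies the polynomials as intersection numbers. It uses Serre duality and an exceptional Hirzebruch--Riemann--Roch theorem, which is derived from a Schubert basis of $K(X_{B_n})$ and from stellahedral geometry \cite{EHL}. The second half applies the Hodge theory of \cite{AHK,ADH} through \cite[Theorem 8.7]{EHL}, which relies on valuativity to pass from realizable matroids to all matroids.

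We work with piecewise linear functions instead. A \textbf{weighted matroid} on $\RR^n$ is a matroid $\M$ on a nonempty set $E$, together with integral linear forms $\chi=(\chi_e)_{e\in E}$ on $\RR^n$. Its \textbf{Chern polynomial} is the function
\[
c(\M,\chi;s)=\prod_{e\in B(t)}(1+s\chi_e(t)),
\]
where $B(t)$ is any basis of maximum weight for $\chi(t)$. Let $\int$ be the degree map recalled in \S\ref{ssec:trop}.

\begin{thm}\label{thm:chern}
For weighted matroids $(\M_j,\chi_j)$, $1\le j\le m$, and a convex piecewise linear function $\gamma$ on $\RR^n$, the following polynomial in $y,s_1,\dots,s_m$ is denormalized Lorentzian:
\begin{equation}\label{eq:chern}
\int_{\RR^n}\frac1{1-y\gamma}\prod_{j=1}^m c(\M_j,\chi_j;s_j).
\end{equation}
\end{thm}

One computation, Proposition~\ref{prop:compute}, puts all four polynomials of Theorem~\ref{B} in the form \eqref{eq:chern}. It replaces the first half above. The idea of eliminating one coordinate at a time comes from the deletion--contraction argument of Berget, Eur, Spink, and Tseng \cite{BEST} in type $A$. The functions we integrate correspond to Chern and Segre classes of the tautological classes of \cite{EFLS}.

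We do not claim Theorem~\ref{thm:chern} as new in substance; compare \cite[Theorem 8.7]{EHL} and \cite{Est,KKS,NW}. We prove it in \S\ref{sec:lc} without quoting any log-concavity theorem for matroids or polytopes, by combining two known ideas. One is that a Bergman fan is a complete intersection \cite{FR}. Kaveh, Khovanskii, and Spink \cite{KKS} use this to prove an Alexandrov--Fenchel inequality for top Chern classes, and our reduction is close to theirs. The other is the reduction to two-dimensional stars due to Br\"and\'en and Leake \cite{BL} and Ross \cite{Ros}, which we carry out by the method of Shenfeld and van Handel \cite{SvH}.

The exceptional Hirzebruch--Riemann--Roch theorem \cite[Theorem C]{EFLS} becomes a consequence of Theorem~\ref{A}; see Corollary~\ref{cor:HRR}. The Schubert basis \cite[Theorem D]{EFLS} is neither used nor reproved here.

\section{Volumes and lattice points}\label{sec:vol}

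This section proves Theorem~\ref{A} and is independent of the later ones. For part (a) we use a matrix form of the M\"obius inversion in \cite[\S2]{CDEHL}.

\begin{proof}[Proof of Theorem~\ref{A}(a)]
The function $h_P$ is determined by the integers $h_P(\be_T)$ for $T\in\ads$. The value $h_{\Delta_S^0}(\be_T)$ is $1-J_{ST}$, where $J_{ST}$ is $1$ if $S\cap T=\varnothing$ and $0$ otherwise. The matrix $J$, indexed by all of $\ads$, is the $n$th tensor power of
\[
\begin{pmatrix}1&1&1\\1&0&1\\1&1&0\end{pmatrix},
\]
which has determinant $1$. So there are unique integers $(c_S)_{S\in\ads}$ with $h_P(\be_T)=-\sum_Sc_SJ_{ST}$ for all $T$. The equation for $T=\varnothing$ says $c_\varnothing=-\sum_{S\ne\varnothing}c_S$. Given this, the others say $h_P(\be_T)=\sum_{S\neq\varnothing}c_S(1-J_{ST})$.
\end{proof}

We use the Bernstein--McMullen theorem \cite{McM}. For lattice polytopes $Q_j\subset\RR^n$ and integers $c_j\ge0$, the number of lattice points of $\sum c_jQ_j$ is a polynomial in $c$ of degree at most $\dim\sum Q_j$, and its degree $n$ part is $\Vol(\sum c_jQ_j)/n!$.

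Let $L(c)$ be this polynomial for the simplices $\Delta_S^0$. It also applies to a lattice polytope $P=P(c)$ with some $c_S<0$. Indeed, the number of lattice points of $P+P(d)$ is polynomial for $d\ge0$ and equals $L(c+d)$ for large $d$, hence also for $d=0$. Dilating $P$ shows that the degree $n$ part of $L$ still gives $\Vol(P)/n!$.

\begin{proof}[Proof of Theorem~\ref{A}(b) and (c)]
For $c\ge0$, let $Z(c)$ count the lattice points of $P(c)$ with no zero coordinate. Each $\Delta_S^0$, and hence $P(c)$, is stable under multiplying a coordinate by a number in $[0,1]$. The intersection of $P(c)$ with a coordinate subspace is therefore its projection, which is the corresponding sum of projected simplices. By inclusion--exclusion, $Z$ is a polynomial of degree at most $n$ with the same degree $n$ part as $L$.

For $d\geq 0$, the points of $P(d)$ have $\ell^1$-norm at most $|d|$. So $Z(d)=0$ when $|d|<n$. When $|d|=n$, say $P(d)=\Delta^0_{S_1}+\dots+\Delta^0_{S_n}$, the number $Z(d)$ counts the $\tau\in\ads_n$ with $\be_\tau\in P(d)$. Every signed transversal has this property. Conversely, if $\be_\tau\in P(d)$, then every $T\subseteq\tau$ satisfies
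\[
|T|=\langle\be_\tau,\be_T\rangle\le h_{P(d)}(\be_T)=|\{j:S_j\cap T\ne\varnothing\}|,
\]
so $\tau$ is a signed transversal by Hall's theorem. Thus $Z(d)=\operatorname{st}(S_1,\dots,S_n)$.

For $|d|\le n$, the finite difference of $Z$ of order $d$ at the origin is just $Z(d)$, since its other terms vanish. Newton's interpolation formula gives
\begin{equation}\label{eq:newton}
Z(c)=\sum_{|d|=n}Z(d)\binom cd .
\end{equation}
Taking degree $n$ parts yields $\Vol P(c)=\sum_{|d|=n}\frac{n!}{d!}Z(d)c^d$. This proves (b) and shows that $Z(c)=\Psi(\Vol P(c))$.

Sending a lattice cube $p+\square$ to its vertex farthest from the origin is a bijection onto the lattice points with no zero coordinate. For $c\ge0$, the cube lies in $P(c)$ exactly when that vertex does. If also $c'\ge0$, then $P(c)=P(c')+\square$, so $p+\square\subseteq P(c)$ exactly when $p\in P(c')$. Hence $L(c')=Z(c)$ for all large $c$, and therefore as polynomials.
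\end{proof}

Unit cubes and the $\ell^1$ bound already appear in the proof of (b) in \cite{EFLS}. The additional observation is that the vanishing for $|d|<n$ determines the whole polynomial.

Let $\mathcal L_S$ be the line bundle on $X_{B_n}$ attached to $\Delta^0_S$, and put $\boxplus\mathcal O(1)=\bigoplus_{i\in[n]}\mathcal L_{\{i\}}$. Matching simplicial generators, in the spirit of \cite{LLPP}, recovers \cite[Theorem C]{EFLS}.

\begin{cor}\label{cor:HRR}
There is a ring isomorphism $\phi\colon K(X_{B_n})\to A^\bullet(X_{B_n})$ with $\chi(\mathcal E)=\int\phi(\mathcal E)\,c(\boxplus\mathcal O(1))$ for all $\mathcal E\in K(X_{B_n})$.
\end{cor}

\begin{proof}
On a smooth projective toric variety, these rings are generated by line bundles and by divisors respectively, and the pairings defined by $\chi$ and $\int$ are nondegenerate. Map the polynomial ring $\ZZ[\lambda_S]$ to them by $\lambda_S\mapsto[\mathcal L_S]$ and $\lambda_S\mapsto1+c_1(\mathcal L_S)$. Both maps are onto, because the $\mathcal L_S$ generate the Picard group by (a) and $[\mathcal L_S]-1$ is nilpotent.

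Euler characteristics of nef line bundles count lattice points, and their intersection numbers are mixed volumes \cite{Ful}. So (b) and (c) say that the functionals $\chi$ and $\int(\,\cdot\,)\,c(\boxplus\mathcal O(1))$ agree on each monomial in the $\lambda_S$. Since $c(\boxplus\mathcal O(1))$ is a unit, the kernel of either map is the largest ideal on which this common functional vanishes.
\end{proof}

\section{The $U$-polynomial and enveloping matroids}

We express $U_\D$ through the rank function of an enveloping matroid. For $S\in\ads$, let $\rho_\D(S)$ be the maximum of $|B\cap S|$ over feasible sets $B$, and let $I(S)=\{i\in[n]: i,\overline i\notin S\}$. The next formula is known (\cite[Proposition 5.2]{EFLS}, \cite{Lar}); we include its proof.

\begin{lem}\label{lem:U}
One has $U_\D(u,v)=U_\D(u,\dots,u,v)$ and
\[
U_\D(u_1,\dots,u_n,v)=\sum_{S\in\ads}v^{|S|-\rho_\D(S)}\prod_{i\in I(S)}u_i .
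\]
\end{lem}

\begin{proof}
We check that $U'_\D=\sum_Su^{n-|S|}v^{|S|-\rho_\D(S)}$ satisfies Definition~\ref{def:U}. The sets avoiding $i$ and $\overline i$ contribute $uU'_{\D(i)}$. Consider the sets $S$ containing a given $a\in\{i,\overline i\}$.

Suppose $a$ lies in a feasible set. The vectors $\be_a$ and $\be_S$ lie in a common chamber, so one vertex $\be_B$ of $\widehat P(\D)$ maximizes both. As $\langle\be_B,\be_S\rangle=2|B\cap S|-|S|$, we get $\rho_\D(S)=1+\rho_{\D_a}(S\setminus a)$, and these sets contribute $U'_{\D_a}$. If $a$ lies in no feasible set, they contribute $vU'_{\D(i)}$, and $\D_{\overline a}=\D(i)$.

Hence $U'_\D=U_\D$. Applying this to each $\D(I)$ at $u=0$ gives the multivariable formula.
\end{proof}

\begin{lem}\label{lem:env}
Let $\M$ be an enveloping matroid of $\D$. For $t$ in the interior of a chamber, the maximum-weight basis of $\M$ for the weights $(t_a)_{a\in[n,\overline n]}$ is feasible. Moreover, $\rk_\M(S)=\rho_\D(S)$ for all $S\in\ads$.
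\end{lem}

\begin{proof}
For feasible $B$, the only point of $[0,1]^{2n}$ that $\operatorname{env}$ sends to $\be_B$ is the indicator vector of $B$. So every feasible set is a basis. The maximum weight of a basis is $h_{\widehat P(\D)}(t)$, which a feasible set attains. The maximizing basis is unique because the $2n$ weights are distinct.

Now choose $t$ so that $S$ consists of the $|S|$ heaviest elements. The greedy algorithm then produces a feasible set meeting $S$ in $\rk_\M(S)$ elements, and no basis meets $S$ in more.
\end{proof}

\section{Piecewise linear functions and Chern polynomials}

After recalling the degree map, we write the polynomials of Theorem~\ref{B} in the form \eqref{eq:chern}.

\subsection{The degree map}\label{ssec:trop}
Let $W$ be a real vector space with a lattice. All fans are rational, and a function on $W$ is \textbf{piecewise linear} if it is linear on the cones of a complete fan. For a facet $\tau$ of a cone $\sigma$, let $\bu_{\sigma/\tau}\in\sigma$ be a lattice vector generating the lattice of $\operatorname{span}\sigma$ modulo $\operatorname{span}\tau$.

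A \textbf{tropical fan} $X$ is a pure-dimensional fan with real weights $m_\sigma$ on its maximal cones, such that $\sum_{\sigma\supset\tau}m_\sigma\bu_{\sigma/\tau}\in\operatorname{span}\tau$ for each cone $\tau$ of codimension one. For example, $W$ is one, with weight $1$. If $\varphi$ restricts to a linear function $\varphi_\tau$ on each cone $\tau$, then $\varphi\cdot X$ consists of the cones $\tau$ of codimension one, with weights
\begin{equation}\label{eq:div}
\sum_{\sigma\supset\tau}m_\sigma\,\varphi(\bu_{\sigma/\tau})-\varphi_\tau\Big(\sum_{\sigma\supset\tau}m_\sigma\bu_{\sigma/\tau}\Big).
\end{equation}
This is again a tropical fan. The operation is compatible with subdivision, is linear in $\varphi$, vanishes for linear $\varphi$, and satisfies $\varphi\cdot\psi\cdot X=\psi\cdot\varphi\cdot X$ \cite[\S3]{AR}.

The \textbf{degree} of a zero-dimensional tropical fan is its weight. When $X$ is one-dimensional, $\deg(\varphi\cdot X)=\sum_\rho m_\rho\varphi(\bu_\rho)$, where $\bu_\rho$ is the primitive generator of the ray $\rho$.

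For $d=\dim W$, put $\int_W\varphi_1\cdots\varphi_d=\deg(\varphi_1\cdots\varphi_d\cdot W)$. Extend this linearly to power series in piecewise linear functions, sending terms of other degrees to zero. This is the usual toric intersection number \cite{Kat}, and Brion's formula \cite{Bri} computes it. If $f$ is a polynomial of pure degree $d$ in functions that are linear on the cones of a complete unimodular fan, then
\begin{equation}\label{eq:brion}
\int_Wf=\sum_{\sigma\text{ maximal}}\frac{f|_\sigma}{R_\sigma},
\end{equation}
where $R_\sigma$ is the product of the linear forms dual to the primitive generators of $\sigma$. In particular, the right side is constant, and $\int_Wf$ depends only on the function $f$.

We need two consequences. First, $\int_{W\times W'}ff'=\int_Wf\int_{W'}f'$ for $f$ on $W$ and $f'$ on $W'$, by \eqref{eq:div}. Second, $\alpha=\max(0,\eta_1,\dots,\eta_r)$ on $\RR^r$ satisfies
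\begin{equation}\label{eq:alpha}
\int_{\RR^r}\alpha^r=\int_{\RR^r}\prod_{l=1}^r(\alpha-\eta_l)=1 .
\end{equation}
The last equality follows from \eqref{eq:brion}, because the product is $\prod_l(-\eta_l)$ on the negative orthant and zero elsewhere.

For a matroid of rank $r$ on $E$ and $b\in\RR^E$, define
\[
\mu_k(b)=\max\big\{\lambda:\rk\{e:b_e\ge\lambda\}\ge k\big\}\qquad(1\le k\le r).
\]
These functions are linear wherever the order of the coordinates is fixed. By the greedy algorithm, they list the weights of the elements of any maximum-weight basis. Thus $c(\M,\chi;s)=\prod_k(1+s\,\mu_k\circ\chi)$, and \eqref{eq:chern} makes sense.

\subsection{The intersection computation}
Let $\M$ be any matroid whose ground set contains $[n,\overline n]$. Take parameters $y,z,w,\kappa$ and $x_a$ for $a\in[n,\overline n]$. For a chamber $C=(a_1,\dots,a_n)$, put $\epsilon_j=w$ if $a_j\notin\cl_\M\{a_1,\dots,a_{j-1}\}$, and $\epsilon_j=-z$ otherwise. Define
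\[
\theta_C(\M)=\prod_{j=1}^n(1+\epsilon_jt_{a_j})(1+x_{a_j}t_{a_j})(1+\kappa t_{a_j}),\qquad
\Theta_C(\M)=\frac{\theta_C(\M)}{1-yt_{a_1}}.
\]
Let $\nu_k=\max(0,\mu_k)$, where $\mu_k$ is computed for the restriction of $\M$ to $[n,\overline n]$ with weights $t_a$. On each chamber,
\[
\prod_j(1+\epsilon_jt_{a_j})=\prod_{i=1}^n(1-z|t_i|)\prod_k\frac{1+w\nu_k}{1-z\nu_k}.
\]
The remaining factors of $\Theta_C(\M)$ are built from $\max(0,t_a)$, $|t_i|$, and $\max_i|t_i|$. So the $\Theta_C(\M)$ are the restrictions of one power series $\Theta(\M)$ in functions that are linear on chambers.

\begin{prop}\label{prop:compute}
One has
\[
\int_{\RR^n}\Theta(\M)=\sum_{S\in\ads}(y+w)^{\rk_\M S}(y-z)^{|S|-\rk_\M S}\prod_{i\in I(S)}(x_i+x_{\overline i}+2\kappa).
\]
\end{prop}

\begin{proof}
Call the left side $G_n(\M)$, with $G_0=1$. Put $\epsilon(a)=-z$ if $a$ is a loop and $\epsilon(a)=w$ otherwise. It suffices to show that
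\begin{equation}\label{eq:rec}
G_n(\M)=\sum_{a\in\{n,\overline n\}}\Big((x_a+\kappa)\,G_{n-1}(\M)+(y+\epsilon(a))\,G_{n-1}(\M/a)\Big),
\end{equation}
since the right side of the proposition satisfies this recursion, as one sees by sorting the sets $S$ by $S\cap\{n,\overline n\}$.

By \eqref{eq:brion}, $G_n(\M)$ is the part of degree $n$ in the parameters of $\sum_C\Theta_C(\M)/R_C$, where
\[
R_C=(t_{a_1}-t_{a_2})\cdots(t_{a_{n-1}}-t_{a_n})\,t_{a_n}.
\]
It does not depend on $t$, so we may evaluate it at $t_n=0$ once the poles there have been cancelled.

Fix a chamber $C'=(a_1,\dots,a_{n-1})$ of $\Sigma_{B_{n-1}}$. When $n=1$, its $\theta$, $\Theta$, and $R$ are all $1$. Put $p_j=t_{a_j}$ for $j<n$, and $p_n=0$. For $a\in\{n,\overline n\}$ and $0\le j<n$, let $C_j$ be obtained by inserting $a$ after the first $j$ entries of $C'$. Every chamber of $\Sigma_{B_n}$ arises once in this way. Put $C_n=C'$, and abbreviate $\Theta_j=\Theta_{C_j}(\M)$ and $\theta_j=\theta_{C_j}(\M)$. For $j<n$,
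\[
\frac{R_{C'}}{R_{C_j}}=\frac1{t_a-p_{j+1}}-\frac1{t_a-p_j},
\]
where the last term is omitted if $j=0$. Summation by parts gives
\[
R_{C'}\sum_{j=0}^{n-1}\frac{\Theta_j}{R_{C_j}}=\frac{\Theta_n}{t_a}+\sum_{j=1}^n\frac{\Theta_{j-1}-\Theta_j}{t_a-p_j}.
\]
The terms $\Theta_n/t_a$ for $a=n$ and $a=\overline n$ cancel. Since $\Theta_0=\theta_0/(1-yt_a)$ and $\Theta_j=\theta_j/(1-yp_1)$ for $j\ge1$, the remaining sum is
\begin{equation}\label{eq:bracket}
\frac1{1-yp_1}\bigg(\frac{y\,\theta_0}{1-yt_a}+\sum_{j=1}^n\frac{\theta_{j-1}-\theta_j}{t_a-p_j}\bigg).
\end{equation}

Now set $t_a=0$, and write $\theta=\theta_{C'}(\M)$ and $\theta^a=\theta_{C'}(\M/a)$. The entries before $a$ take their $\epsilon$ from $\M$, and the entries after $a$ take it from $\M/a$. In particular $\theta_0=\theta^a$. The term $j=n$ becomes $(\epsilon+x_a+\kappa)\theta$, where $\epsilon$ is the value attached to $a$ when it comes last. We claim that the sum over $j$ in \eqref{eq:bracket} becomes $(x_a+\kappa)\theta+\epsilon(a)\theta^a$.

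Suppose first that $a$ is a loop or $a\notin\cl\{a_1,\dots,a_{n-1}\}$. Then every $\theta_j$ becomes $\theta=\theta^a$, and $\epsilon=\epsilon(a)$. Only the term $j=n$ survives, and the claim holds.

Otherwise, let $k\ge1$ be least with $a\in\cl\{a_1,\dots,a_k\}$. Contracting $a$ changes $\epsilon_k$ from $w$ to $-z$ and changes no other $\epsilon_j$. So $\theta=(1+wp_k)\theta'$ and $\theta^a=(1-zp_k)\theta'$ for a common factor $\theta'$, and $\theta_j$ becomes $\theta^a$ for $j<k$ and $\theta$ for $j\ge k$. Only the terms $j=k$ and $j=n$ survive, and their sum is
\[
(z+w)\theta'+(x_a+\kappa-z)\theta=(x_a+\kappa)\theta+w\theta^a.
\]
This proves the claim.

Thus \eqref{eq:bracket} becomes $(x_a+\kappa)\Theta_{C'}(\M)+(y+\epsilon(a))\Theta_{C'}(\M/a)$. Divide by $R_{C'}$, sum over $C'$ and $a$, and take the part of degree $n$ in the parameters to obtain \eqref{eq:rec}.
\end{proof}

\begin{cor}\label{cor:form}
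If $\D$ has an enveloping matroid $\M$, then each of the four polynomials in Theorem~\ref{B} has the form \eqref{eq:chern}, with $\gamma=\max_i|t_i|$.
\end{cor}

\begin{proof}
Set $x_{\overline i}=0$. Let $\N_i$ consist of two parallel elements with weights $t_i$ and $0$. Its Chern polynomial in the variable $x_i$ is $1+x_i\max(0,t_i)$. These polynomials and $1/(1-y\gamma)$ supply the factors of $\Theta(\M)$ involving the $x_a$ and $y$. For the specializations $x_i=x$, use the single weighted matroid $\N_1\oplus\dots\oplus\N_n$ instead. It remains to supply the factor
\begin{equation}\label{eq:factor}
\prod_j(1+\epsilon_jt_{a_j})(1+\kappa t_{a_j})
\end{equation}
on the interior of each chamber $(a_1,\dots,a_n)$.

For \eqref{eq:F}, give $\M$ the weights $\chi_a=t_a$. The maximum-weight basis contains $a_j$ exactly when $a_j\notin\cl\{a_1,\dots,a_{j-1}\}$. By Lemma~\ref{lem:env}, it contains exactly one of $a_j$ and $\overline{a_j}$. So $c(\M,\chi;q)$ is \eqref{eq:factor} with $w=z=q$ and $\kappa=0$.

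For \eqref{eq:G}, form $\M^+$ by adding a parallel copy of each element of $\M$, where a copy of a loop is a loop. Extend $\chi$ by giving the copies weight $0$. The copies span, so a maximum-weight basis consists of the same elements $a_j$ as before, together with some copies. Its complement is a maximum-weight basis of the dual matroid for the weights $-\chi$. This complement consists of the other $a_j$, all the $\overline{a_j}$, and some copies. So
\[
c(\M^+,\chi;w)\,c\big((\M^+)^\perp,-\chi;z\big)
\]
is \eqref{eq:factor} with $\kappa=z$.

In both cases Proposition~\ref{prop:compute} evaluates the integral, and Lemmas~\ref{lem:U} and~\ref{lem:env} identify the answer with the desired polynomial.
\end{proof}

\section{Log-concavity}\label{sec:lc}

It remains to prove Theorem~\ref{thm:chern}. We show that products of the functions $\mu_k$ cut out Bergman fans, bound the signature of intersection forms on such fans, and then combine the two facts.

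\subsection{Bergman fans}
Let $\N$ be a loopless matroid on a nonempty set $E$, and let $\bu_F\in\RR^E$ be the indicator vector of $E\setminus F$. The \textbf{Bergman fan} $\Sigma_\N$ has a cone $\RR\bu_\varnothing+\operatorname{cone}(\bu_{F_1},\dots,\bu_{F_k})$ for each chain of proper nonempty flats, and all its weights are $1$. Its support consists of the $b\in\RR^E$ whose sublevel sets $\{e:b_e\le\lambda\}$ are all flats. The \textbf{reduced} Bergman fan $\overline\Sigma_\N$ is its image in $\RR^E/\RR\bu_\varnothing$.

The next lemma is a case of the construction in \cite[\S3]{FR}; see also \cite[Appendix III]{BEST}.

\begin{lem}\label{lem:CI}
If $\M$ is a matroid of rank $r$ on $E$ without coloops, then $\mu_1\cdots\mu_r\cdot\RR^E=\Sigma_{\M^\perp}$.
\end{lem}

\begin{proof}
The case $r=0$ is clear. For $r\ge1$, let $\N=\M^\perp$, and let $\N'$ be the dual of the truncation of $\M$ to rank $r-1$. Then $\rk_{\N'}F=\min(|F|,\rk_\N F+1)$, so the flats of $\N'$ are the independent sets of $\N$ and the dependent flats of $\N$. Truncation does not change $\mu_1,\dots,\mu_{r-1}$, so by induction we must show $\mu_r\cdot\Sigma_{\N'}=\Sigma_\N$. Below, independence refers to $\N$. Note that $\mu_r(\bu_F)$ is $1$ if $F$ is independent and $0$ otherwise.

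A cone of codimension one in $\Sigma_{\N'}$ is given by a chain of flats from $\varnothing$ to $E$ that skips one rank, say between $F$ and $G$. Let $H_1,\dots,H_\ell$ be the flats of $\N'$ strictly between $F$ and $G$. The sets $H_i\setminus F$ partition $G\setminus F$, so $\sum_i\bu_{H_i}=(\ell-1)\bu_F+\bu_G$. The weight \eqref{eq:div} is therefore
\[
\sum_i\mu_r(\bu_{H_i})-(\ell-1)\mu_r(\bu_F)-\mu_r(\bu_G).
\]
This vanishes if $F$ is dependent or $G$ is independent. Otherwise it is $1$ minus the number of dependent $H_i$. A dependent $H_i$ must equal $\cl_\N F$, and $\cl_\N F$ is such an $H_i$ whenever it differs from $F$. So the weight is $1$ if $F$ is a flat of $\N$, and $0$ if not.

Subsets of an independent flat are flats, so the chains of weight $1$ are maximal chains of flats of $\N$. Every maximal chain occurs, with $F$ its last independent member.
\end{proof}

Call a tropical fan \textbf{matroidal} if a lattice isomorphism of ambient spaces identifies it with a product of reduced Bergman fans. The line $\RR$ is matroidal, being the reduced fan of the free matroid on two elements. Hence so is $\Sigma_\N\cong\RR\times\overline\Sigma_\N$.

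If $\rho$ is a ray of a subdivision of $X$, the \textbf{star} $X^\rho$ is formed by the images in $W/\RR\rho$ of the cones containing $\rho$. A piecewise linear $\varphi$ induces a function $\varphi^\rho$ on $W/\RR\rho$: subtract a linear function that agrees with $\varphi$ on $\rho$, and take the germ along $\rho$. If $\varphi$ is convex, so is $\varphi^\rho$. Since \eqref{eq:div} is local, $(\varphi\cdot X)^\rho=\varphi^\rho\cdot X^\rho$. On a simplicial fan, let $\xi_\rho$ be the conewise linear function that is $1$ at $\bu_\rho$ and $0$ on the other rays.

\begin{lem}\label{lem:star}
Let $X$ be matroidal. Then every star $X^\rho$ is matroidal. If $\dim X\ge2$, then $X\setminus\{0\}$ is connected.
\end{lem}

\begin{proof}
Let $b\in\Sigma_\N$ have sublevel sets $\varnothing=F_0\subsetneq\dots\subsetneq F_k=E$, and put $\N_j=(\N|F_j)/F_{j-1}$. For small $b'$, the point $b+b'$ lies in $\Sigma_\N$ exactly when the restriction of $b'$ to each $F_j\setminus F_{j-1}$ lies in $\Sigma_{\N_j}$. So the tangent cone of $\overline\Sigma_\N$ at $b$ is $\RR^{k-1}\times\prod_j\overline\Sigma_{\N_j}$, with $b$ in the first factor. Taking products and dividing the linear factor by a rational line proves the first claim.

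If $X$ has two factors of positive dimension, its link at the origin is a join of nonempty spaces, hence connected. If it has only one, the corresponding matroid has rank at least $3$. Every nonempty flat contains a flat of rank one, and any two flats of rank one lie in a common proper flat, so the link is again connected.
\end{proof}

\subsection{Signatures of intersection forms}
Call a symmetric bilinear form \textbf{hyperbolic} if it has at most one positive eigenvalue on every finite-dimensional subspace. This condition passes to limits. A hyperbolic form $T$ satisfies $T(\varphi,\omega)^2\ge T(\varphi,\varphi)T(\omega,\omega)$ whenever $T(\omega,\omega)>0$.

Given a tropical fan $X$ in $W$ and finitely many piecewise linear functions, cut $W$ by enough rational hyperplanes and subdivide barycentrically. This gives a complete simplicial fan $\Sigma$ that contains a subdivision of $X$ and on whose cones the functions are linear. As $\Sigma$ is the normal fan of a polytope, it carries a \textbf{strictly convex} function $\omega$: for each cone $\tau$, one can subtract a linear function so that $\omega$ vanishes on $\tau$ and is positive elsewhere.

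Adding small positive multiples of $\omega$ makes any of the given convex functions strictly convex. By \eqref{eq:div}, if $X$ has positive weights, its product with a strictly convex function has positive weight on every cone of codimension one.

\begin{prop}\label{prop:index}
Let $X$ be matroidal of dimension $d\ge2$, and let $\omega_1,\dots,\omega_{d-2}$ be convex piecewise linear functions. Then $Q(\varphi,\psi)=\deg(\varphi\,\psi\,\omega_1\cdots\omega_{d-2}\cdot X)$ is hyperbolic.
\end{prop}

\begin{proof}
We induct on $d$.

\textbf{Step 1}: the case $d=2$. Ignoring factors that are points, $X$ is the reduced fan of a matroid of rank $3$, or a product of two reduced fans of matroids of rank $2$. Its rays fall into two classes: the flats of rank one and of rank two, or the rays of the first and of the second factor. No two rays of one class span a cone.

The only linear relation among the generators of the first class is that their sum is zero. So a conewise linear function whose values on these generators sum to zero is, modulo a linear function, a combination of the $\xi_\rho$ of the second class. These $\xi_\rho$ are pairwise orthogonal, and \eqref{eq:div} gives $Q(\xi_\rho,\xi_\rho)=-1$ in the rank $3$ case and $0$ in the product case. Thus $Q$ is negative semidefinite on a hyperplane in the space of conewise linear functions.

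Any subdivision of $X$ is reached by inserting rays $\rho$ one at a time. Each insertion adds $\xi_\rho$ to the space of functions. It is orthogonal to the old functions, because they are linear near $\rho$. Also $Q(\xi_\rho,\xi_\rho)\le0$, because $\xi_\rho$ is concave on the cone being divided. So no positive eigenvalue is added.

\textbf{Step 2}: the case $d\ge3$. Choose $\Sigma$ as above, for the $\omega_i$ and any given finite set of functions. By taking limits we may assume that the $\omega_i$ are strictly convex. After subtracting a linear function, $\omega=\omega_{d-2}$ is positive away from $0$. Identify a function $\varphi$ with its values $\varphi(\bu_\rho)$ on the rays of $X$.

Let $T_\rho(\varphi,\psi)$ be the weight of $\rho$ in $\varphi\,\psi\,\omega_1\cdots\omega_{d-3}\cdot X$. This weight is a degree on $X^\rho$, so $T_\rho$ is hyperbolic by Lemma~\ref{lem:star} and induction. Commutativity gives
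\[
Q(\varphi,\psi)=\sum_\rho\psi(\bu_\rho)\,T_\rho(\varphi,\omega)=\sum_\rho\omega(\bu_\rho)\,T_\rho(\varphi,\psi).
\]
Put $\pi_\rho=T_\rho(\omega,\omega)/\omega(\bu_\rho)>0$, and define an inner product and an operator by
\[
\langle\varphi,\psi\rangle=\sum_\rho\pi_\rho\,\varphi(\bu_\rho)\psi(\bu_\rho),\qquad (A\varphi)(\bu_\rho)=T_\rho(\varphi,\omega)/\pi_\rho .
\]
Then $\langle A\varphi,\psi\rangle=Q(\varphi,\psi)$, so $A$ is self-adjoint, and $A\omega=\omega$. Moreover,
\[
\langle A\varphi,A\varphi\rangle=\sum_\rho\omega(\bu_\rho)\frac{T_\rho(\varphi,\omega)^2}{T_\rho(\omega,\omega)}\ge\sum_\rho\omega(\bu_\rho)\,T_\rho(\varphi,\varphi)=\langle A\varphi,\varphi\rangle .
\]
Hence $A$ has no eigenvalue in $(0,1)$.

For $\rho\ne\rho'$, the number $Q(\xi_\rho,\xi_{\rho'})$ is positive if the two rays span a cone of $X$, and zero otherwise. So $A$ has nonnegative off-diagonal entries, and it is irreducible by Lemma~\ref{lem:star}. Since $\omega$ is a positive eigenvector, the Perron--Frobenius theorem shows that the eigenvalue $1$ is simple and is the largest. It is therefore the only positive eigenvalue.
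\end{proof}

\begin{cor}\label{cor:lor}
Let $X$ be matroidal of dimension $d\ge n$, and let $\delta,\varphi_0,\dots,\varphi_m$ be convex piecewise linear functions. Then $\deg\big((\sum_js_j\varphi_j)^n\,\delta^{d-n}\cdot X\big)$ is Lorentzian in $s_0,\dots,s_m$.
\end{cor}

\begin{proof}
Limits of Lorentzian polynomials are Lorentzian, so we may assume that all the functions are strictly convex. All coefficients are then positive. Such a polynomial is Lorentzian provided that each of its quadratic partial derivatives has at most one positive eigenvalue \cite[Theorem 2.25]{BH}. Proposition~\ref{prop:index} gives this.
\end{proof}

\subsection{Proof of log-concavity}

\begin{proof}[Proof of Theorem~\ref{thm:chern}]
Let $r_j$ be the rank of $\M_j$, and write $c(\M_j,\chi_j;s)=\sum_lc_{j,l}s^l$. On $V=\RR^n\times\prod_j\RR^{r_j}$, let $\eta_{j,1},\dots,\eta_{j,r_j}$ be the coordinates of the factor $\RR^{r_j}$. Put $\eta_{j,0}=0$ and $\alpha_j=\max_l\eta_{j,l}$.

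Replace each element $e$ of $\M_j$ by $r_j+1$ parallel copies, with weights $\chi_{j,e}+\eta_{j,l}$ for $0\le l\le r_j$. Let $(\M,\chi)$ be the direct sum of the resulting weighted matroids on $V$, with ground set $E$ and rank $r=\sum r_j$. It has no coloops. One obtains a maximum-weight basis of $\M$ by taking a heaviest copy of each element in a maximum-weight basis $B_j(t)$ of each $\M_j$. So the functions $\mu_k$ of $\M$ satisfy
\[
(\mu_1\cdots\mu_r)\circ\chi=\prod_j\prod_{e\in B_j(t)}(\chi_{j,e}+\alpha_j)=\prod_j\sum_lc_{j,l}\,\alpha_j^{r_j-l}.
\]
Let $k_0+\dots+k_m=n$ and $f=\gamma^{k_0}\alpha_1^{k_1}\cdots\alpha_m^{k_m}$. By \eqref{eq:alpha} and the product rule,
\begin{equation}\label{eq:coef}
\int_Vf\cdot(\mu_1\cdots\mu_r)\circ\chi=\int_{\RR^n}\gamma^{k_0}c_{1,k_1}\cdots c_{m,k_m},
\end{equation}
which is the coefficient of $y^{k_0}s_1^{k_1}\cdots s_m^{k_m}$ in \eqref{eq:chern}.

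On $V\times\RR^E$, with coordinates $b_e$ on the second factor, consider the convex function
\[
\delta=\max\big(0,\ \max_{e\in E}(b_e-\chi_e)\big).
\]
After the integral change of coordinates $b\mapsto b-\chi$, equation \eqref{eq:alpha} shows that $\delta^{|E|}\cdot(V\times\RR^E)$ is the graph of $\chi$, with weight $1$. Now compute
\[
\deg\big(f\,\delta^{|E|}\,\mu_1(b)\cdots\mu_r(b)\cdot(V\times\RR^E)\big)
\]
in two orders. Applying $\delta^{|E|}$ first gives the left side of \eqref{eq:coef}. Applying the $\mu_k$ first gives $\deg(f\,\delta^{|E|}\cdot X)$ with $X=V\times\Sigma_{\M^\perp}$, by Lemma~\ref{lem:CI}. The normalization of \eqref{eq:chern} is therefore
\[
\frac1{n!}\deg\Big(\big(y\gamma+s_1\alpha_1+\dots+s_m\alpha_m\big)^n\,\delta^{|E|}\cdot X\Big).
\]
The fan $X$ is matroidal of dimension $n+|E|$, so this is Lorentzian by Corollary~\ref{cor:lor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
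Combine Corollary~\ref{cor:form} with Theorem~\ref{thm:chern}.
\end{proof}

\begin{rem}
The enveloping hypothesis enters only through Lemma~\ref{lem:env}. For \eqref{eq:G}, any matroid on $[n,\overline n]$ whose rank function agrees with $\rho_\D$ on admissible sets would do. This matches the observation in \cite[\S8]{EFLS} that a sheltering matroid suffices for the specialization of \eqref{eq:G}. The argument still needs a matroid, so it does not address \cite[Conjecture 1.5]{EFLS} on arbitrary delta-matroids.
\end{rem}

\end{document}
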